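\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dcl}{dcl}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lr}{\cL_{\operatorname{ring}}}
\newcommand{\Ld}{\cL^\delta}
\newcommand{\Td}{T^\delta}
\newcommand{\TdG}{T^\delta_g}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Generic derivations, Leibniz formulas, and NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

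\begin{document}

\begin{abstract}
We give short proofs of two theorems of Kaplan and Kesting: a derivation on an \'ez-field is generic exactly when it makes the field differentially large, and adding a generic derivation to an algebraically bounded structure preserves NTP$_2$ and NATP. The second theorem comes from compactness and the fact that a polynomial equation cannot alternate along an indiscernible sequence. The same argument covers several commuting derivations.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, possibly with extra structure, in a language $\cL\supseteq\Lr$, and $\delta$ is a derivation on $K$. We write $\pi\colon\A^{r+1}\to\A^r$ for the map that forgets the last coordinate. We freely use that, in characteristic zero, a derivation extends to any field extension, with arbitrarily prescribed values on an algebraically independent set~\cite[Chapter II, \S17]{ZS58}.

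There are two ways of saying that $(K,\delta)$ solves as many differential equations as $K$ allows. The first is due to Fornasiero and Terzo~\cite{FT25}, and the second to Le\'on S\'anchez and Tressl~\cite{LST24}.

\begin{definition}[Genericity]
We call $\delta$ \textbf{generic} if every $\cL(K)$-definable set $X\subseteq K^{r+1}$ with $\pi(X)$ Zariski dense in $\A^r$ contains a point of the form $(a,\delta a,\ldots,\delta^ra)$.
\end{definition}

\begin{definition}[Differential largeness]
A field $K$ is \textbf{large} if every $K$-curve with a smooth $K$-point has infinitely many $K$-points. We call $(K,\delta)$ \textbf{differentially large} if $K$ is large and $(K,\delta)$ is existentially closed in each differential field extension in which $K$ is existentially closed as a field.
\end{definition}

Kaplan and Kesting~\cite{KK26} proved two main theorems about these notions, and the purpose of this note is to reprove both more simply. The first concerns the \'ez-fields of Walsberg and Ye~\cite{WY23}, whose definition is recalled in Section~\ref{sec:ez}.

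\begin{theoremA}[Propositions~\ref{prop:forward} and~\ref{prop:converse}]\label{thmA}
Let $K$ be an \'ez-field and let $\cL=\Lr$. Then $(K,\delta)$ is differentially large if and only if $\delta$ is generic.
\end{theoremA}

In~\cite{KK26}, this is deduced from a topological axiomatization of differential largeness, which uses prolongations and the structure theory of \'ez sets; see~\cite[Remark 2.6]{KK26} for related work of Widawski. We bypass the axiomatization. One direction is a standard model companion argument. The other is a pared-down form of the last step of~\cite[Proposition 2.3]{KK26}, carried out in the function field of one \'etale neighborhood.

For the second theorem, let $K$ be \textbf{algebraically bounded}: in every elementary extension, the model-theoretic algebraic closure of a set $B\supseteq K$ consists of the elements algebraic over the field generated by $B$. Put $T\coloneqq\operatorname{Th}_\cL(K)$, and fix a derivation on the field $\PP\coloneqq\dcl_\cL(\emptyset)$. In the language $\Ld\coloneqq\cL\cup\{\delta\}$, the theory $\Td$ describes the models of $T$ with a derivation extending the fixed one, and $\TdG$ describes those in which this derivation is generic. For a finite tuple $x$, its \textbf{jet} is $\nabla x\coloneqq(x,\delta x,\delta^2x,\ldots)$. Any one formula mentions only finitely many entries of a jet. We take the following foundational results as given.

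\begin{fact}[{\cite[Section 3]{FT25}}]\label{fact:FT}\
\begin{enumerate}
\item\label{F1} $\TdG$ is a complete theory.
\item\label{F2} Modulo $\TdG$, each $\Ld$-formula $\phi(x)$ is equivalent to $\psi(\nabla x)$ for some $\cL$-formula $\psi$.
\item\label{F3} Each $(M,\delta)\models\Td$ has an extension $(N,\delta)\models\TdG$ with $M\preccurlyeq_\cL N$.
\end{enumerate}
\end{fact}

Part~\eqref{F3} is the embedding half of the model completion theorem of~\cite{FT25}, applied to the Morleyization of $T$.

\begin{theoremA}[Theorems~\ref{thm:TP2} and~\ref{thm:ATP}]\label{thmB}
NTP$_2$ passes from $T$ to $\TdG$, and so does NATP.
\end{theoremA}

Point~\cite{Po18} had earlier transferred NTP$_2$ for certain topological fields. The proof in~\cite{KK26} invokes the one-variable theorems for TP$_2$ and ATP~\cite{Ch14,AKL23}, minimizes the order of a witness, shows that certain intersections have projections of full dimension, and stabilizes a descending chain of Zariski closures. Kim~\cite[Section 9]{Ki26} has since transferred a large family of dividing lines, including these two, for one derivation or several non-commuting ones. He also avoids the one-variable theorems. According to the outline in his introduction, which is the basis of our comparison, he works with generalized indiscernibles under finiteness and cofinality conditions on the pattern.

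Our proof uses no dimension theory, no independence relation, and no induction. By compactness, the inconsistency of two instances of an $\Ld$-formula is explained by a single quantifier-free ring formula $\lambda$ that holds on all jets. We add $\lambda$ as a conjunct. Consistent families stay consistent, since they are realized by jets. The inconsistent families become inconsistent in $T$, since a realization would make $\lambda$ alternate along an indiscernible sequence. The resulting $\cL$-formula depends only on the original formula, and it serves for both tree properties. The idea of adding an algebraic condition on other parameters from the same row, and settling for $k$-inconsistency, comes from~\cite{KK26}. The extension criterion for derivations behind Lemma~\ref{lem:leibniz} and the alternation bound in Lemma~\ref{lem:alt} are classical.

Kaplan and Kesting suggested that their theorems should hold for several commuting derivations. For Theorem~\ref{thmB}, our proof gives this at no extra cost (Theorem~\ref{thm:commuting}). We have not seen this case elsewhere; the account in~\cite{FKM26} lists the transfer for one derivation only.

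\section{\'Etale neighborhoods and \'ez-fields}\label{sec:ez}

Let $Z$ be a $K$-variety. A subset of $Z(K)$ is \textbf{\'etale open} if it is a union of sets $g(W(K))$ with $g\colon W\to Z$ \'etale. An \textbf{\'ez-field} is a large field in which each $\Lr(K)$-definable subset of $K^n$ is a finite union of sets, each \'etale open in $Z(K)$ for some closed subvariety $Z\subseteq\A^n$. We need two known results.

\begin{fact}\label{fact:large}\
\begin{enumerate}
\item\label{E1} Every \'ez-field is algebraically bounded~\cite[Theorem D]{WY23}.
\item\label{E2} If $K$ is large and $W$ is a smooth irreducible $K$-variety with a $K$-point, then $W(K)$ is Zariski dense in $W$; equivalently, $K$ is existentially closed in $K(W)$~\cite[Proposition 1.1]{Po96}.
\end{enumerate}
\end{fact}

By part~\eqref{E1}, the next proposition gives one direction of Theorem~\ref{thmA}.

\begin{proposition}\label{prop:forward}
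If $K$ is large and algebraically bounded and $\delta$ is generic, then $(K,\delta)$ is differentially large.
\end{proposition}
\begin{proof}
Name the elements of $K$ by constants, so that $\PP=K$, and take $\delta$ as the fixed derivation on $\PP$. Let $(L,\delta)$ extend $(K,\delta)$, with $K$ existentially closed in the field $L$. Then $L$ embeds over $K$ into some $M\succcurlyeq_\cL K$. Extend $\delta$ from $L$ to $M$, and extend $(M,\delta)$ to $(N,\delta)\models\TdG$ by Fact~\ref{fact:FT}\eqref{F3}. As $\TdG$ is complete and $K$ is named, $(K,\delta)\preccurlyeq(N,\delta)$. Hence $(K,\delta)$ is existentially closed in the intermediate differential field $(L,\delta)$.
\end{proof}

\begin{proposition}\label{prop:converse}
If $\cL=\Lr$, $K$ is an \'ez-field, and $(K,\delta)$ is differentially large, then $\delta$ is generic.
\end{proposition}
\begin{proof}
Let $X\subseteq K^{r+1}$ be definable with $\pi(X)$ Zariski dense. Passing to one of finitely many pieces, we may assume that $X$ is \'etale open in $Z(K)$ for a closed subvariety $Z$. Choose an irreducible component $V\subseteq Z$ of the Zariski closure of $X$ on which $\pi$ is dominant. Since $X\cap V$ is dense in $V$, it contains a smooth point $p$ of $V$. Take an \'etale morphism to $Z$ whose image on $K$-points contains $p$ and lies in $X$, and pull it back to $V$. This gives an \'etale morphism
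\[
f=(f_0,\ldots,f_r)\colon W\to V,\qquad p\in f(W(K))\subseteq X.
\]
Shrinking $W$ around a $K$-point above $p$, we arrange that $W$ is affine, smooth, and irreducible.

As $f$ is open, $\pi\circ f$ is dominant, so $f_0,\ldots,f_{r-1}\in K(W)$ are algebraically independent over $K$. Extend $\delta$ to $K(W)$ with $\delta f_i=f_{i+1}$ for $i<r$. The generic point of $W$ now solves the differential system
\[
w\in W,\qquad \delta(f_i(w))=f_{i+1}(w)\quad(i<r).
\]
By Fact~\ref{fact:large}\eqref{E2} and differential largeness, the system has a solution $w\in W(K)$. For $a\coloneqq f_0(w)$, we get $(a,\delta a,\ldots,\delta^ra)=f(w)\in X$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:forward} holds without algebraic boundedness~\cite[Corollary 2.4]{KK26}. Theorem~\ref{thmA} does not need this, but the argument there can also be run without the \'etale open topology. By~\cite[Theorem 2.8]{LST25}, it suffices to solve $P(a,\ldots,\delta^ra)=0\neq Q(a,\ldots,\delta^{r-1}a)$ for polynomials $P,Q$ over $K$ such that $Q\neq0$ and $W\coloneqq\{P=0\neq\partial P/\partial X_r\}$ has a $K$-point. The map $\pi$ is \'etale on $W$, so $\pi(W(K))$ is dense by Fact~\ref{fact:large}\eqref{E2}. Genericity then applies to $W(K)\setminus\{Q=0\}$.
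\end{remark}

\section{Transferring tree properties}\label{sec:tree}

From now on, $T$ is as in Fact~\ref{fact:FT}, and we work in a sufficiently saturated model $(K,\delta)$ of $\TdG$.

Given a finite tuple of variables $z$, let $\bar z=(z_0,z_1,\ldots)$ be variables for the entries of $\nabla z$. Extend the derivation of $\PP$ to $\PP[\bar z]$ by $\delta z_i\coloneqq z_{i+1}$. A \textbf{Leibniz formula} is a finite conjunction of implications
\[
P(\bar z)=0\ \to\ (\delta P)(\bar z)=0\qquad(P\in\PP[\bar z]).
\]
We regard it as an $\cL$-formula, since its coefficients are $\emptyset$-definable. Every jet $\nabla c$ satisfies every Leibniz formula, because $(\delta P)(\nabla c)=\delta(P(\nabla c))$. Conversely, Leibniz formulas account for everything that is true of all jets:

\begin{lemma}\label{lem:leibniz}
If $\rho(\bar z)$ is an $\cL$-formula with $\TdG\models\forall z\,\rho(\nabla z)$, then $T\models\lambda\to\rho$ for some Leibniz formula $\lambda(\bar z)$.
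\end{lemma}
\begin{proof}
If not, compactness gives $M\models T$ and $\bar c$ in $M$ satisfying $\neg\rho$ and all Leibniz formulas. The kernel of the evaluation map $\PP[\bar z]\to\PP[\bar c]$ is then closed under $\delta$. So $\delta$ induces a derivation on $\PP[\bar c]$, for which $\bar c=\nabla c_0$. Extend this derivation to $M$. Fact~\ref{fact:FT}\eqref{F3} now yields a model of $\TdG$ in which $\rho(\nabla c_0)$ fails, a contradiction.
\end{proof}

The next lemma is the familiar bound coming from the stability of algebraically closed fields. We include the proof.

\begin{lemma}\label{lem:alt}
Let $\lambda(u,v)$ be a Boolean combination of polynomial equations over $\PP$. There is $n\geq1$ such that for every $c$ and every $\cL$-indiscernible sequence $(e_i)_{i<\omega}$, the formula $\lambda(c,e_i)$ holds for fewer than $n$ indices $i$ or fails for fewer than $n$ indices $i$.
\end{lemma}
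\begin{proof}
Let $P(u,v)$ be a polynomial occurring in $\lambda$. The polynomials $P(u,e_i)$ span a $K$-vector space of some dimension $t$, bounded in terms of $P$ alone. Some $t$ of them are linearly independent, so by indiscernibility any $t$ of them form a basis. Thus $P(c,e_i)$ vanishes either for all $i$ or for fewer than $t$ indices. After discarding boundedly many indices for each $P$, the truth value of $\lambda(c,e_i)$ is constant.
\end{proof}

Below, $u,v,w$ are variables for the jets of $x,y,y'$.

\begin{proposition}\label{prop:key}
For each $\Ld$-formula $\phi(x,y)$, there are an $\cL$-formula $\theta(u,v,w)$ and $k\geq2$ such that:
\begin{enumerate}
\item\label{K1} For all $b,a,a'$, we have $\phi(b,a)\iff\theta(\nabla b,\nabla a,\nabla a')$.
\item\label{K2} If $(a_j)_{j<\omega}$ is $\Ld$-indiscernible and $\phi(x,a_0)\wedge\phi(x,a_1)$ is inconsistent, then $\{\theta(u,\nabla a_{2j},\nabla a_{2j+1}):j<\omega\}$ is $k$-inconsistent.
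\end{enumerate}
\end{proposition}
\begin{proof}
By Fact~\ref{fact:FT}\eqref{F2}, there are $\cL$-formulas $\psi$ and $\chi$ such that, modulo $\TdG$,
\[
\phi(x,y)\leftrightarrow\psi(\nabla x,\nabla y),\qquad
\exists x\big(\phi(x,y)\wedge\phi(x,y')\big)\leftrightarrow\chi(\nabla y,\nabla y').
\]
The implication $\psi(u,v)\wedge\psi(u,w)\to\chi(v,w)$ holds on all jets. Lemma~\ref{lem:leibniz} therefore gives a Leibniz formula $\lambda$ with
\begin{equation}\label{eq:cert}
T\models\psi(u,v)\wedge\psi(u,w)\wedge\lambda(u,v,w)\to\chi(v,w).
\end{equation}
Take $n$ from Lemma~\ref{lem:alt} for $\lambda(u;v,w)$, and put
\[
\theta(u,v,w)\coloneqq\psi(u,v)\wedge\lambda(u,v,w),\qquad k\coloneqq3n.
\]
Part~\eqref{K1} holds because $\lambda$ is true on jets.

For~\eqref{K2}, it suffices by indiscernibility to rule out a tuple $c$ that satisfies $\theta(u,\nabla a_{2j},\nabla a_{2j+1})$ for all $j<3n$. For such a $c$ and each $i<n$,
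\[
\lambda(c,\nabla a_{6i},\nabla a_{6i+1})\text{ holds},\qquad
\lambda(c,\nabla a_{6i+2},\nabla a_{6i+4})\text{ fails}.
\]
The first assertion is part of $\theta$. The second follows from~\eqref{eq:cert}, as $\psi(c,\nabla a_{6i+2})$ and $\psi(c,\nabla a_{6i+4})$ hold while $\chi(\nabla a_{6i+2},\nabla a_{6i+4})$ fails. But the pairs $(a_0,a_1),(a_2,a_4),(a_6,a_7),(a_8,a_{10}),\ldots$ form an $\Ld$-indiscernible sequence, so their jets form an $\cL$-indiscernible one. This contradicts the choice of $n$.
\end{proof}

It remains to apply the proposition along rows and along branches. Let $k\geq2$. A formula $\phi(x,y)$ has \textbf{$k$-TP$_2$} if there is an array $(a_{i,j})_{i,j<\omega}$ such that $\{\phi(x,a_{i,j}):j<\omega\}$ is $k$-inconsistent for each $i$, while $\{\phi(x,a_{i,f(i)}):i<\omega\}$ is consistent for each $f\colon\omega\to\omega$. It has \textbf{$k$-ATP} if there is a tree $(a_\eta)_{\eta\in2^{<\omega}}$ such that $\{\phi(x,a_\eta):\eta\in A\}$ is inconsistent for each $k$-element chain $A$ and consistent for each antichain $A$. The cases $k=2$ are \textbf{TP$_2$} and \textbf{ATP}. A theory is \textbf{NTP$_2$} (\textbf{NATP}) if none of its formulas has TP$_2$ (ATP). As in~\cite{KK26}, we use two standard facts that hold in any complete theory.

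\begin{fact}\label{fact:trees}\
\begin{enumerate}
\item\label{S1} If a formula has TP$_2$, then it has a witnessing array whose rows are indiscernible~\cite[Lemma 5.6]{KKS14}. If it has ATP, then it has a witnessing tree whose branches are indiscernible~\cite[Fact 2.5]{AKL23}.
\item\label{S2} If some formula has $k$-TP$_2$, then some formula has TP$_2$~\cite[Proposition 5.7]{KKS14}. The same holds for $k$-ATP and ATP~\cite[Lemma 3.20]{AKL23}.
\end{enumerate}
\end{fact}

The result cited for trees in~\eqref{S1} is the modeling property for strongly indiscernible trees indexed by $\omega^{<\omega}$. To apply it, embed the partial order $\omega^{<\omega}$ in $2^{<\omega}$, take a strongly indiscernible tree locally based on the resulting witness, and restrict to $2^{<\omega}$. In such a tree, increasing chains of the same finite length have the same type.

\begin{theorem}\label{thm:TP2}
If $T$ is NTP$_2$, then $\TdG$ is NTP$_2$.
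\end{theorem}
\begin{proof}
Suppose that $\phi(x,y)$ has TP$_2$ in $\TdG$, witnessed by $(a_{i,j})$ with indiscernible rows. Take $\theta$ and $k$ from Proposition~\ref{prop:key}, and put $b_{i,j}\coloneqq(\nabla a_{i,2j},\nabla a_{i,2j+1})$. By part~\eqref{K2}, each row $\{\theta(u,b_{i,j}):j<\omega\}$ is $k$-inconsistent. By part~\eqref{K1}, the jet of a realization of $\{\phi(x,a_{i,2f(i)}):i<\omega\}$ realizes $\{\theta(u,b_{i,f(i)}):i<\omega\}$. So $\theta$ has $k$-TP$_2$, and $T$ is not NTP$_2$.
\end{proof}

\begin{theorem}\label{thm:ATP}
If $T$ is NATP, then $\TdG$ is NATP.
\end{theorem}
\begin{proof}
Suppose that $\phi(x,y)$ has ATP in $\TdG$, witnessed by $(a_\eta)$ with indiscernible branches, and take $\theta$ and $k$ as before. For $\eta=\langle i_1,\ldots,i_m\rangle$, put
\[
\eta^*\coloneqq\langle0,i_1,\ldots,0,i_m\rangle,\qquad
\eta^+\coloneqq\langle0,i_1,\ldots,0,i_m,0\rangle,\qquad
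b_\eta\coloneqq(\nabla a_{\eta^*},\nabla a_{\eta^+}).
\]
A chain $\eta_0\lhd\cdots\lhd\eta_{k-1}$ gives a chain $\eta_0^*\lhd\eta_0^+\lhd\cdots\lhd\eta_{k-1}^*\lhd\eta_{k-1}^+$, which extends to an infinite chain. Hence $\{\theta(u,b_{\eta_j}):j<k\}$ is inconsistent by Proposition~\ref{prop:key}\eqref{K2}. If $A$ is an antichain, then so is $\{\eta^*:\eta\in A\}$, and $\{\theta(u,b_\eta):\eta\in A\}$ is consistent by Proposition~\ref{prop:key}\eqref{K1}. So $\theta$ has $k$-ATP, and $T$ is not NATP.
\end{proof}

Finally, let $\Delta=(\delta_1,\ldots,\delta_m)$ be commuting derivations, with prescribed commuting restrictions to $\PP$. Fornasiero and Terzo construct the corresponding generic theory $T^\Delta_g$. Fact~\ref{fact:FT} holds for it, with $\nabla x$ listing all $\delta_1^{e_1}\cdots\delta_m^{e_m}x$; see~\cite{FT25} and~\cite[Section 1]{KK26}.

\begin{theorem}\label{thm:commuting}
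NTP$_2$ and NATP each pass from $T$ to $T^\Delta_g$.
\end{theorem}
\begin{proof}
Let Leibniz formulas be finite conjunctions of implications $P=0\to\delta_iP=0$. The proof of Lemma~\ref{lem:leibniz} then produces commuting derivations on the field $\PP(\bar c)$. Extend them to $M$ so that they all vanish on a transcendence basis $B$ of $M$ over $\PP(\bar c)$. Each commutator $[\delta_i,\delta_j]$ is a derivation that vanishes on $\PP(\bar c)$ and on $B$, hence on $M$. Thus the extensions commute and the lemma holds. The rest of the section applies unchanged.
\end{proof}

\end{document}
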